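\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CK}{\mathcal K}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}

\title[A short proof for the inradius, diameter, and circumradius]{A short proof of the complete system of inequalities for the inradius, diameter, and circumradius in Euclidean $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brandenberg, Gonz\'alez Merino, and Runge that describes all triples of inradius, diameter, and circumradius of convex bodies in $\R^3$. It rests on the convexity of the reciprocal inradius of a simplex as a function of its squared edge lengths. The same argument yields a complete system of inequalities in every dimension.
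\end{abstract}
\maketitle

\section{Introduction}

We write $\CK^n$, $n\ge2$, for the family of \emph{convex bodies} in $\R^n$, that is, of non-empty compact convex sets. The \emph{inradius} $r(K)$ of $K\in\CK^n$ is the radius of a largest Euclidean ball inside $K$, the \emph{circumradius} $R(K)$ is the radius of the smallest one containing $K$, and the \emph{diameter} $D(K)$ is the largest distance between two points of $K$. An $n$-simplex is \emph{isosceles} if at most one of its edges is shorter than its diameter.

A system of valid inequalities for these functionals is \emph{complete} if each of its solutions $(r,D,R)$ comes from a convex body. Our purpose is to give a simple proof of the following result of Brandenberg, Gonz\'alez Merino, and Runge \cite[Thm.~1.1]{BGR}. We leave aside the trivial case $R=0$ of a single point.

\begin{theorem}\label{thm:main}
Let $R>0$. A body $K\in\CK^3$ with inradius $r$, diameter $D$, and circumradius $R$ exists if and only if
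\begin{equation}\label{eq:known}
2R\ge D,\qquad \sqrt3\,D\ge\sqrt8\,R,\qquad D\ge r+R,\qquad r\ge0,
\end{equation}
and, in case $D\le\sqrt3\,R$,
\begin{equation}\label{eq:main}
r\ge\frac{D^2\sqrt{3R^2-D^2}}{4R\sqrt{3R^2-D^2}+\sqrt3\,(4R^2-D^2)}.
\end{equation}
Equality in \eqref{eq:main} characterizes the isosceles $3$-simplices if $D<\sqrt3\,R$, and the planar bodies if $D=\sqrt3\,R$.\footnote{At this endpoint \cite{BGR} lists the equilateral triangle. Other planar bodies, such as the Reuleaux triangle, give equality as well.}
\end{theorem}

Questions of this type go back to Blaschke \cite{Bl}, and the planar analog of Theorem~\ref{thm:main} is due to Santal\'o \cite{Sa}. Dekster \cite{De} bounded the inradius from below in all dimensions and asked for the optimal bound. The difficult part of Theorem~\ref{thm:main} is \eqref{eq:main}. In \cite{BGR} it is reduced to simplices, whose vertices are then moved one at a time. This requires a quasiconcavity theorem, a case analysis of regions on the sphere, and a lengthy derivative computation for the one-parameter family that remains.

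We keep the reduction to simplices and replace the other three steps by a direct comparison, which does not depend on the dimension.

\begin{theorem}\label{thm:compare}
Let $S,T\in\CK^n$ be $n$-simplices with vertices on a common sphere whose center is an interior point of $S$. If $T$ is isosceles and $D(S)\le D(T)$, then $r(S)\ge r(T)$, with equality only if $S$ and $T$ are congruent.
\end{theorem}

The idea is that, after shrinking $S$, its squared edge lengths are a convex combination of those of renumbered copies of $T$, while $1/r$ is convex in the squared edge lengths. Both ingredients have relatives in the literature. Rivin \cite{Ri} showed that the volumes of the faces of a simplex are log-concave in the squared edge lengths, and used this to characterize regular simplices. Frankl, Pach, Reiher, and R\"odl \cite[Lem.~4.9]{FPRR} decomposed the squared edge lengths of an almost regular simplex edge by edge, in order to embed it into a product of regular simplices.

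Section~\ref{sec:prelim} recalls some elementary facts. Theorem~\ref{thm:compare} is proved in Section~\ref{sec:convex} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The appendix, which is not needed for Theorem~\ref{thm:main}, gives the complete system for all $n$. For $n\ge4$ this is listed as open in \cite{BGR2}; see also \cite{GMR}.

\section{Definitions and auxiliary results}\label{sec:prelim}

Let $\B$ be the Euclidean unit ball of $\R^n$ and $\Sph$ its boundary. For points $p^1,\dots,p^m\in\R^n$ and real numbers $t_1,\dots,t_m$, expanding the squares gives Lagrange's identity
\begin{equation}\label{eq:lagrange}
\sum_{i<j}t_it_j\norm{p^i-p^j}^2=\Big(\sum_i t_i\Big)\sum_i t_i\norm{p^i}^2-\Big\lVert\sum_i t_ip^i\Big\rVert^2 .
\end{equation}

Let $S$ be an $n$-simplex with vertices $p^1,\dots,p^{n+1}$. Its \emph{height} $h_k(S)$ is the distance from $p^k$ to the affine hull of the other vertices. This is the minimum of $\norm{\sum_i t_ip^i}$ subject to $\sum_i t_i=0$ and $t_k=1$, so \eqref{eq:lagrange} gives
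\begin{equation}\label{eq:height}
h_k(S)^2=\min\Big\{-\sum_{i<j}t_it_j\norm{p^i-p^j}^2:\ \sum_i t_i=0,\ t_k=1\Big\}.
\end{equation}
The barycentric coordinates of the incenter are $r(S)/h_k(S)$. They add up to $1$, and hence
\begin{equation}\label{eq:inradius}
\frac1{r(S)}=\sum_{k=1}^{n+1}\frac1{h_k(S)}.
\end{equation}

We use the classical description of the circumball (see \cite{BF} or \cite[Thm.~2.3]{BK}).

\begin{proposition}\label{prop:circ}
Let $R>0$ and $K\in\CK^n$ with $K\subset R\B$. Then $R(K)=R$ if and only if $0\in\conv(K\cap R\Sph)$.
\end{proposition}

If this is the case, Carath\'eodory's theorem provides affinely independent points $p^1,\dots,p^m\in K\cap R\Sph$ and weights $\lambda_i>0$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_ip^i=0$. By \eqref{eq:lagrange},
\begin{equation}\label{eq:jung}
R^2=\sum_{i<j}\lambda_i\lambda_j\norm{p^i-p^j}^2\le\frac{D(K)^2}{2}\Big(1-\sum_i\lambda_i^2\Big)\le\frac{m-1}{2m}\,D(K)^2 .
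\end{equation}
As $m\le n+1$, this contains Jung's inequality \cite{Ju}. Moreover, $(n-1)D(K)^2<2nR^2$ forces $m=n+1$. Then $\conv\{p^1,\dots,p^m\}\subset K$ is an $n$-simplex with $0$ in its interior, which we call a \emph{contact simplex} of $K$.

The next fact, a special case of \cite[Lem.~3.4]{BGR}, is needed only for the equality case. We include a proof.

\begin{lemma}\label{lem:strict}
If $K\in\CK^n$ properly contains an $n$-simplex $S$, then $r(K)>r(S)$.
\end{lemma}

\begin{proof}
Some $v\in K$ lies strictly beyond the hyperplane $H$ spanned by a facet $F$ of $S$. The inball of $S$ touches $F$ at a relative interior point $w$. The pyramids $S$ and $\conv(F\cup\{v\})$ lie on opposite sides of $H$, so $K$ contains a neighborhood of $w$. Dilate the inball by the factor $1+\varepsilon$ from the vertex opposite to $F$. The new ball lies in $S$, except for a cap beyond $H$ that shrinks to $w$ as $\varepsilon\to0$. For small $\varepsilon>0$ it therefore lies in $K$.
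\end{proof}

\section{Convexity of the reciprocal inradius over the squared edge lengths}\label{sec:convex}

Throughout this section, $S$ is an $n$-simplex with vertices $p^1,\dots,p^{n+1}$, and $T$ is an isosceles $n$-simplex with $D:=D(T)\ge D(S)$ and shortest edge of length $\ell$. Put
\[
a_{ij}:=D^2-\norm{p^i-p^j}^2\ge0\quad(i<j),\qquad \delta:=D^2-\ell^2\ge0 .
\]
If $E$ denotes the sum of the squared edge lengths of a simplex, then
\begin{equation}\label{eq:E}
E(S)-E(T)=\delta-\sum_{i<j}a_{ij}.
\end{equation}

\begin{lemma}\label{lem:sum}
If the vertices of $S$ and $T$ lie on $R\Sph$ and $0$ is an interior point of $S$, then $E(S)\ge E(T)$, with equality only if $S$ and $T$ are congruent.
\end{lemma}

\begin{proof}
Write $0=\sum_i\lambda_ip^i$ with $\lambda_i>0$ and $\sum_i\lambda_i=1$. Number the vertices of $S$ so that $\lambda_1,\lambda_2$ are the two smallest weights, and the vertices $q^i$ of $T$ so that $\norm{q^1-q^2}=\ell$. Applying \eqref{eq:lagrange} to both simplices with the same weights and subtracting, we get
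\begin{align*}
\Big\lVert\sum_i\lambda_iq^i\Big\rVert^2
&=\sum_{i<j}\lambda_i\lambda_j\big(\norm{p^i-p^j}^2-\norm{q^i-q^j}^2\big)\\
&=\lambda_1\lambda_2\,\delta-\sum_{i<j}\lambda_i\lambda_j\,a_{ij}
\ \le\ \lambda_1\lambda_2\big(E(S)-E(T)\big),
\end{align*}
where the last step uses $\lambda_i\lambda_j\ge\lambda_1\lambda_2$ and \eqref{eq:E}. Thus $E(S)\ge E(T)$.

If $E(S)=E(T)$, then also $\sum_i\lambda_iq^i=0$, and so for every $k$
\[
\sum_j\lambda_j\norm{p^k-p^j}^2=2R^2=\sum_j\lambda_j\norm{q^k-q^j}^2 .
\]
For $k\ge3$ and $j\ne k$ we have $\norm{p^k-p^j}\le D=\norm{q^k-q^j}$, so all these distances equal $D$. Now $E(S)=E(T)$ gives $\norm{p^1-p^2}=\ell$, and the simplices are congruent.
\end{proof}

\begin{lemma}\label{lem:convex}
If $E(S)=E(T)$, then $r(S)\ge r(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:E} we have $\sum_{i<j}a_{ij}=\delta$. If $\delta=0$, both simplices are regular with edge length $D$. Otherwise, the numbers $\omega_e:=a_{ij}/\delta$, indexed by the pairs $e=\{i,j\}$, are non-negative and add up to $1$. Let $T_e$ be the simplex $T$ with its vertices numbered $q_e^1,\dots,q_e^{n+1}$ in such a way that the short edge has the index pair $e$. Then
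\[
\norm{p^i-p^j}^2=D^2-\omega_{\{i,j\}}\,\delta=\sum_e\omega_e\norm{q_e^i-q_e^j}^2\qquad(i<j).
\]
By \eqref{eq:height}, $h_k^2$ is a minimum of linear functions of the squared edge lengths. Hence $h_k(S)^2\ge\sum_e\omega_e\,h_k(T_e)^2$. Since $s\mapsto s^{-1/2}$ is decreasing and convex, it follows that
\[
\frac1{h_k(S)}\le\sum_e\frac{\omega_e}{h_k(T_e)} .
\]
Summing over $k$ and using \eqref{eq:inradius} yields $1/r(S)\le\sum_e\omega_e/r(T_e)=1/r(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By Lemma~\ref{lem:sum}, $\tau:=\sqrt{E(T)/E(S)}\le1$. Thus $D(\tau S)\le D(T)$ and $E(\tau S)=E(T)$, and Lemma~\ref{lem:convex} applied to $\tau S$ gives
\[
r(S)\ge\tau\, r(S)=r(\tau S)\ge r(T).
\]
Equality forces $\tau=1$, and then $S$ and $T$ are congruent by Lemma~\ref{lem:sum}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Now let $n=3$. We first compute the inradius of the isosceles simplices.

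\begin{lemma}\label{lem:isosceles}
For $\sqrt{8/3}\,R\le D<\sqrt3\,R$ there is an isosceles $3$-simplex $T=T(D,R)$ of diameter $D$ that contains $0$, has its vertices on $R\Sph$, and whose inradius is the right-hand side of \eqref{eq:main}. Its circumradius is $R$, and every isosceles $3$-simplex is congruent to some $T(D,R)$.
\end{lemma}

\begin{proof}
Put
\[
x:=\sqrt{R^2-\frac{D^2}4},\qquad y:=\frac{D^2}{4x},\qquad
\ell:=\sqrt{3D^2-4y^2}=2D\sqrt{\frac{3R^2-D^2}{4R^2-D^2}} .
\]
For fixed $D$, as $R$ runs through the given range, $x^2$ runs through $(D^2/12,D^2/8]$ and $\ell$ through $(0,D]$. In particular $y\ge x$. Let $T$ have the vertices
\[
q^{1,2}:=(0,\pm\ell/2,\,y-x),\qquad q^{3,4}:=(\pm D/2,\,0,\,-x).
\]
From $\ell^2/4+y^2=3D^2/4$ and $xy=D^2/4$ we see that all vertices have norm $R$ and that all edges other than $[q^1,q^2]$, of length $\ell$, have length $D$. So we obtain every isosceles $3$-simplex up to congruence. The origin lies between the midpoints of $[q^1,q^2]$ and $[q^3,q^4]$, and $R(T)=R$ by Proposition~\ref{prop:circ}.

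For $k\in\{3,4\}$ and $j\ne k$ we have $(q^k)^\top(q^k-q^j)=D^2/2$. Thus $q^k$ is normal to the opposite facet and $h_k(T)=D^2/(2R)$. The projection of $T$ along the first axis is a triangle with base $\ell$, height $y$, and two legs of length $\sqrt3D/2$. The legs are the images of the facets opposite to $q^1$ and $q^2$, so $h_1(T)=h_2(T)=2\ell y/(\sqrt3D)$. By \eqref{eq:inradius},
\[
\frac1{r(T)}=\frac{4R}{D^2}+\frac{\sqrt3\,D}{\ell y}
=\frac{4R}{D^2}+\frac{\sqrt3\,(4R^2-D^2)}{D^2\sqrt{3R^2-D^2}},
\]
which is the reciprocal of the right-hand side of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Validity.} Let $K\subset R\B$ have inradius $r$, diameter $D$, and circumradius $R$. The first and last inequalities in \eqref{eq:known} are clear, and the second follows from \eqref{eq:jung}. If $c+r\B\subset K$, then $\norm{v-c}+r\le D$ for every $v\in K$, which gives the third.

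For $D=\sqrt3\,R$, inequality \eqref{eq:main} reads $r\ge0$, with equality exactly for planar $K$. For $D<\sqrt3\,R$, the body $K$ has a contact simplex $S$, and $D(S)\le D$. Theorem~\ref{thm:compare} gives
\[
r(K)\ge r(S)\ge r\big(T(D,R)\big),
\]
which is \eqref{eq:main} by Lemma~\ref{lem:isosceles}. If equality holds, then $K=S$ by Lemma~\ref{lem:strict}, and $S$ is isosceles by Theorem~\ref{thm:compare}. Conversely, every isosceles $3$-simplex gives equality by Lemma~\ref{lem:isosceles}.

\emph{Completeness.} Let $(r,D,R)$ satisfy the inequalities, so that $0<D-R\le R$. As in \cite{BGR2}, we raise the inradius while keeping $D$ and $R$ fixed. If $D<\sqrt3\,R$, let $K_0:=T(D,R)$. Otherwise, take an equilateral triangle inscribed in a great circle of $R\Sph$ and one of its vertices $q$, and let $K_0$ be the convex hull of the triangle and the point $-\frac{D-R}{R}\,q$. This planar set has diameter $D$, because the triangle has side length $\sqrt3\,R\le D$ and the added point has norm $D-R$ and distance $D$ from $q$. In both cases
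\[
0\in K_0\subset R\B,\qquad R(K_0)=R,\qquad D(K_0)=D,\qquad r(K_0)\le r .
\]
For $0\le t\le D-R$ put $K_t:=\conv(K_0\cup t\B)$. Then $K_0\subset K_t\subset R\B$, so $R(K_t)=R$. Since $2t\le R+t\le D$, also $D(K_t)=D$. Finally, $r(K_t)$ depends continuously on $t$, and
\[
r(K_0)\le r\le D-R\le r(K_{D-R}).
\]
Hence $r(K_t)=r$ for some $t$.
\end{proof}

\appendix
\section{Arbitrary dimension}

In $\R^n$ only the computation in Lemma~\ref{lem:isosceles} has to be adapted.

\begin{theorem}
Let $n\ge2$ and $R>0$. A body $K\in\CK^n$ with inradius $r$, diameter $D$, and circumradius $R$ exists if and only if
\[
2R\ge D,\qquad \sqrt n\,D\ge\sqrt{2(n+1)}\,R,\qquad D\ge r+R,\qquad r\ge0,
\]
and, in case $(n-1)D^2\le2nR^2$,
\begin{equation}\label{eq:general}
r\ge\frac{D^2z}{2(n-1)(Rz+x^2)},
\end{equation}
where $x:=\sqrt{R^2-\frac{n-2}{2(n-1)}D^2}$ and $z:=\sqrt{R^2-\frac{n-1}{2n}D^2}$. For $z>0$, equality in \eqref{eq:general} characterizes the isosceles $n$-simplices.
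\end{theorem}

\begin{proof}
Put $u:=D^2/(2(n-1))$, so that $x^2=R^2-(n-2)u$ and $z^2=x^2-u/n$. Jung's inequality and $z>0$ together amount to $u/n<x^2\le2u/(n+1)$. In this range let
\[
y:=u/x\ge x,\qquad \ell:=2\sqrt{nu-y^2}=2\sqrt{nu}\;z/x .
\]
Again $\ell$ runs through $(0,D]$. Let $v^3,\dots,v^{n+1}\in\R^{n-2}$ be the vertices of a regular simplex with edge length $D$ and centroid $0$ (a single point if $n=2$), so that $\norm{v^k}^2=(n-2)u$. Let $T$ have the vertices
\[
q^{1,2}:=(0,\pm\ell/2,\,y-x),\qquad q^k:=(v^k,\,0,\,-x)\quad(3\le k\le n+1).
\]
From $\ell^2/4+y^2=nu$ and $xy=u$ we see that $T$ is isosceles with diameter $D$, shortest edge $\ell$, and vertices on $R\Sph$. The origin lies between the midpoint of $[q^1,q^2]$ and the centroid of the other vertices. As before, $h_k(T)=D^2/(2R)$ for $k\ge3$, and projecting along $\R^{n-2}$ gives $h_1(T)=h_2(T)=\ell y/\sqrt{nu}=2uz/x^2$. Therefore
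\[
\frac1{r(T)}=\frac Ru+\frac{x^2}{uz},
\]
so $r(T)$ is the right-hand side of \eqref{eq:general}. The proof of Theorem~\ref{thm:main} now applies with $\sqrt{2n/(n-1)}\,R$ in place of $\sqrt3\,R$, with bodies lying in a hyperplane in place of planar ones, and with a regular $(n-1)$-simplex centered at $0$ and inscribed in $R\Sph$ in place of the equilateral triangle.
\end{proof}

\end{document}
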